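\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{prob}[lemma]{Problem}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\viol}{\mathrm{viol}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hg}{\hat{g}}
\newcommand{\hl}{\hat{\ell}}

\title{Incremental Mincost Flow via Static Tree Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of a theorem of van den Brand, Liu, and Sidford. Given $m$ edge insertions to an $n$-vertex graph with polynomially bounded capacities and costs, the theorem says that one can detect exactly when the minimum cost of a circulation first reaches a threshold $F$, in total time $\Oh(m\sqrt n)$.\footnote{We write $\Ot(\cdot)$ to suppress factors polylogarithmic in $m$, and $\Oh(\cdot)$ to suppress factors $m^{o(1)}$.} It follows that a $(1-\eps)$-approximate maximum flow can be maintained in total time $\Oh(m\sqrt n\cdot\eps^{-1})$. Our algorithm is deterministic, so it succeeds against every adaptive adversary. It is built from Dijkstra's algorithm and heavy-path decomposition, and uses no dynamic spanner, low-stretch tree, expander, dynamic distance oracle, or link-cut tree. The main step is a graph reduction that is never repaired: a deletion simply hands the affected region to the next level of a recursion.
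\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Flow problems on directed, capacitated graphs long resisted efficient \emph{dynamic algorithms}. This changed with the work of van den Brand, Liu, and Sidford \cite{BLS23}. They observed that the interior point method (IPM) behind the almost-linear time mincost flow algorithm \cite{CKL22} tolerates edge insertions. They then supplied the data structure it needs, one that finds cycles with a good ratio of gradient to length against an adaptive adversary. The outcome was an $\Oh(m\sqrt n)$ time algorithm for \emph{incremental thresholded mincost flow}.

Their data structure rests on two substantial components of \cite{CKL22}: dynamic low-stretch forests, and a dynamic spanner that supports vertex splits. Later work reduced the runtime to $\Oh(m)$ \cite{CKL24}, and that algorithm was recently simplified \cite{KMPS26}. Both of these proofs build on the fully dynamic distance oracle of \cite{KMP24}, which itself uses low-stretch trees and dynamic spanners. It is natural to ask whether the theorem of \cite{BLS23} needs any of this machinery.

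We show that it does not. Our proof uses two observations about recursive data structures in which each level maintains a smaller graph for the next. First, a deletion may cause $\Oh(\sqrt n)$ \emph{insertions} at the next level. Provided it causes few deletions, and an insertion causes only a few insertions, the factor $\sqrt n$ is paid once and not once per level. So we can use clusters of about $\sqrt n$ vertices and abandon a cluster as soon as it loses an edge. Second, clusters this large are so few that we can afford one connection for \emph{every pair} of them. So no spanner is needed.

\paragraph{Paper Overview.} Section~\ref{sec:results} states the results and Section~\ref{sec:related} compares them with earlier work. Section~\ref{sec:overview} outlines the proof, and Section~\ref{sec:prelim} proves two classical facts about trees. The IPM is in Section~\ref{sec:ipm}, and the data structure and the proof of the main theorem are in Section~\ref{sec:ds}.

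\subsection{Results}
\label{sec:results}

We study the following problem from \cite{BLS23}.

\begin{prob}[Incremental thresholded mincost flow]
\label{prob:threshold}
We are given $n$ vertices and an integer $F$. Up to $m$ directed edges arrive one at a time, each with an integer capacity $u_e\ge0$ and an integer cost $c_e$ of absolute value at most $\poly(m)$. After each arrival we must decide whether some circulation $f$ is \emph{feasible}, meaning $0\le f_e\le u_e$ for all $e$, and has $c^\top f\le F$.
\end{prob}

\begin{theorem}[Incremental mincost flow]
\label{thm:main}
A deterministic algorithm solves Problem~\ref{prob:threshold} in total time $m\sqrt n\cdot\exp(O(\sqrt{\log m}\log\log m))=\Oh(m\sqrt n)$. When the answer first becomes yes, it also outputs a feasible integral circulation of cost at most $F$.
\end{theorem}

This contains the main theorem of \cite{BLS23}, where the bound $\Oh(m\sqrt n)$ is attained with high probability against an adversary that sees the state of the algorithm. Their maxflow theorem follows by their reduction.

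\begin{theorem}[Incremental approximate maxflow]
\label{thm:maxflow}
Fix vertices $s\neq t$ and $\eps\in(0,1)$. Under $m$ insertions of directed edges with integer capacities at most $U=\poly(m)$, a deterministic algorithm maintains a feasible $s$-$t$ flow of value at least $1-\eps$ times the maximum, in total time $\Oh(m\sqrt n\cdot\eps^{-1})$.
\end{theorem}

\begin{proof}
Give all edges cost $0$, and add an edge from $t$ to $s$ of capacity $mU$ and cost $-1$. Run Theorem~\ref{thm:main} with $F=-\lceil(1+\eps)^j\rceil$ for each of the $O(\eps^{-1}\log m)$ integers $j\ge0$ with $(1+\eps)^j\le mU$. Keep the best flow output so far, starting from the zero flow. If the maximum value $F^*$ is positive, then it is an integer, so the instance with $(1+\eps)^j\le F^*<(1+\eps)^{j+1}$ has output a flow. Its value is at least $F^*/(1+\eps)\ge(1-\eps)F^*$.
\end{proof}

\subsection{Related work}
\label{sec:related}

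\paragraph{Other proofs.} The closest work is that of Kyng, Meierhans, Probst Gutenberg, and Sulser \cite{KMPS26}, which gives the simplest earlier proof that we know. It extracts cycles from the vertex sparsifier of \cite{KMP24} and alternates this with edge sparsification. That sparsifier maintains local balls dynamically and builds low-stretch forests to preserve a family of possible future paths. We replace all of this by Lemma~\ref{lem:level}, which we prove from scratch. The runtime $\Oh(m)$ of \cite{CKL24,KMPS26} is better than that of \cite{BLS23}, and we do not recover it. The algorithms based on min-ratio cuts \cite{BCK24,LW26} address decremental or static graphs and rely on dynamic tree cut sparsifiers.

\paragraph{Interior point methods.} Our outer loop is a variant of the $\ell_1$ IPM of \cite{CKL22}. The observation that an insertion raises the potential only slightly is due to \cite{BLS23}. We use a logarithmic barrier continued linearly near zero; Li and Wice \cite{LW26} apply a function of the same shape to vertex potentials. Rounding a flow one bit at a time is a standard technique \cite{Coh95}.

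\paragraph{Dynamic graph algorithms.} The scheme of either finding a cycle or recursing on a smaller graph comes from \cite{CKL22}. Joining each new terminal to a few hubs is used for distances in \cite{CGH20,FGNS23}, and rerouting short paths through nearby centers is used in \cite{ASZ20,KMP24}. Keeping one connection per pair of clusters goes back to Frederickson \cite{Fre85}, and grouping edges to turn $\sqrt m$ into $\sqrt n$ goes back to \cite{EGIN97}. Deletions and insertions are also accounted for separately in \cite{KMZ24,MP25}. Our contribution is to combine these ideas so that no cluster, tree, or spanner has to be maintained under deletions.

\section{Overview}
\label{sec:overview}

\subsection{The outer loop}

The IPM keeps a circulation and gives each edge a length $\ell_e>0$ and a gradient $g_e$. If a closed walk $Z$ has $g(Z)<-\kappa\ell(Z)$, where $\kappa=m^{-o(1)}$, then pushing flow around $Z$ lowers a potential by $m^{-o(1)}$. If every cycle has $|g(Z)|\le\ell(Z)/2$, then the threshold cannot yet be met. The potential rises by only $\Ot(m)$ overall. So there are $\Oh(m)$ pushes, and they cause $\Oh(m)$ changes of length and gradient. We treat each change as a deletion followed by an insertion.

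\subsection{Finding cycles}

We reduce a graph $G$ to a graph $H$ with about $k=m^{o(1)}$ times fewer edges, and recurse. Suppose for now that $G$ has bounded degree. Cover the balls of $G$, at all scales, by shallow trees such that each vertex lies in $\Ot(1)$ of them. Call a tree small if it has at most $k\sqrt n$ vertices, and gather the small trees into $\Ot(\sqrt n/k)$ clusters.

When two trees, or two clusters, are connected in several ways, we compare each connection with the shortest one. If their gradients differ noticeably, then together they form the closed walk we seek. Otherwise they are interchangeable. We prove that $H$ then needs only the shortest connection for each of the $\Ot(n/k^2)$ pairs of clusters. Tree paths enter $H$ as concatenations of $\Ot(1)$ \emph{segments}, from a fixed family in which each edge is used $\Ot(1)$ times.

An inserted edge is copied to $H$, along with the paths from its endpoints to the centers of their trees and clusters. A deleted edge removes $\Ot(1)$ segments from $H$. It also spoils $\Ot(1)$ trees and clusters, and we treat all edges touching these as newly inserted. Hence the numbers $D_i$ of deletions and $I_i$ of insertions at level $i$ satisfy
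\[
D_{i+1}\le\Ot(1)\cdot D_i,\qquad I_{i+1}\le\Ot(1)\cdot I_i+\Oh(\sqrt n)\cdot D_i .
\]
Over $O(\sqrt{\log m})$ levels this gives $\Oh(\sqrt n)$ operations per update.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{General notation.} As in \cite{BLS23}, the upper bound $m$ is known in advance. We may assume that $m$ exceeds a large constant and, by ignoring vertices that never receive an edge, that $n\le2m$. Logarithms written $\log$ have base $2$. Graphs may have loops and parallel edges.

\paragraph{Walks and ratios.} Every edge has an orientation, a length $\ell_e>0$, and a gradient $g_e$. Lengths lie between $1/\poly(m)$ and $\poly(m)$. Walks, cycles, and distances ignore orientations. For a walk $W$, the vector $\chi_W$ counts forward minus backward traversals of each edge. We set $g(W)=g^\top\chi_W$, and $\ell(W)$ is the total length of $W$ counted with multiplicity.

Let $\rho(G)$ be the maximum of $|g(Z)|/\ell(Z)$ over the cycles $Z$ of $G$, or $0$ if there are none. Every circulation $\Delta$ decomposes into cycles that agree with it in sign, so
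\begin{equation}
\label{eq:rho}
|g^\top\Delta|\le\rho(G)\sum_e\ell_e|\Delta_e| .
\end{equation}
In particular $|g(Z)|\le\rho(G)\ell(Z)$ for every closed walk $Z$. Given a parameter $\kappa$, a closed walk $Z$ is \emph{improving} if $g(Z)<-\kappa\ell(Z)$.

\paragraph{Trees.} The \emph{height} of a rooted tree is the largest length of a tree path that starts at the root. We need two classical constructions, from \cite{AP90,ABCP98} and \cite{ST83} respectively, and include their proofs.

\begin{lemma}[Tree cover]
\label{lem:cover}
Let $G$ have $m'\le m$ edges and no isolated vertices. In time $\Ot(m')$ we can compute a family of rooted trees in $G$, including all one-vertex trees, such that each vertex lies in $\Ot(1)$ trees and the following holds for some $1\le\gamma=O(\log m)$. For every walk $P$, some tree $T_P$ of height at most $\gamma\ell(P)$ contains all vertices of $P$.
\end{lemma}

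\begin{proof}
A walk $P$ lies in the ball of radius $\ell(P)$ about its first vertex. So it suffices, for each of $O(\log m)$ powers of two $D$, to cover every ball $B(v,D)$ by a tree of height $O(D\log m)$. We do so in rounds. A round starts with $R=V$, and with $Y$ the set of vertices whose balls have yet to be covered. It maintains $B(v,D)\subseteq R$ for all $v\in Y$.

While $Y\neq\emptyset$, pick $y\in Y$ and let $B_j$ be the ball of radius $jD$ about $y$ in $G[R]$. Find the least even $j\geq 0$ with
\[
|B_{j+2}\cap Y|\le2|B_j\cap Y|\quad\text{and}\quad\vol(B_{j+2})\le2\vol(B_j),
\]
where $\vol$ is the sum of degrees in $G$. Each failure doubles one of the two quantities, so $j=O(\log m)$. Output the shortest-path tree of $B_{j+1}$ rooted at $y$. Remove $B_{j+1}$ from $R$ and $B_{j+2}$ from $Y$.

By the invariant, this tree covers $B(v,D)$ for every $v\in B_j\cap Y$, and every $v\in Y$ whose ball meets $B_{j+1}$ lies in $B_{j+2}$. So the invariant persists, and the round covers at least half of the remaining balls by vertex-disjoint trees. Hence there are $O(\log m)$ rounds. Dijkstra's algorithm spends time $\Ot(\vol(B_{j+2}))=\Ot(\vol(B_{j+1}))$ on each tree, which sums to $\Ot(m')$ per round.
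\end{proof}

\begin{lemma}[Segments]
\label{lem:segments}
For a rooted tree with $b\le2m$ vertices, we can list in time $\Ot(b)$ a family of nonempty paths, called \emph{segments}, such that each edge lies in $O(\log m)$ of them. The path from any vertex to the root is a concatenation of $O(\log^2m)$ segments, which can be found in time $\Ot(1)$.
\end{lemma}

\begin{proof}
Mark the edge from each non-leaf to one child with the largest subtree. The marked edges form disjoint paths, and we regard each unmarked edge as a path of its own. The subtree size at least doubles when we ascend an unmarked edge. So a path to the root meets $O(\log m)$ of these paths, each in an interval. Take as segments the dyadic intervals of edges of each path.
\end{proof}

\section{An incremental IPM}
\label{sec:ipm}

This section reduces Problem~\ref{prob:threshold} to finding improving walks. Fix a power of two $U=\poly(m)$ that is at least $2^{10}$, $m$, and every $u_e$ and $|c_e|$. The zero circulation suffices if $F\ge0$, and the answer is always no if $F<-U^3$. So assume $-U^3\le F\le-1$. Define
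\[
\delta=U^{-6},\qquad w(x)=\frac1{\max\{x,\delta\}},\qquad\psi(x)=\int_x^Uw(y)\,dy .
\]
For a parameter $\mu>0$ and any circulation $f$, feasible or not, the potential is
\[
\Phi(f)=\frac{c^\top f-F}{\mu}+\sum_e\big(\psi(f_e)+\psi(u_e-f_e)\big).
\]

\begin{definition}[Gradients and lengths]
\label{def:valid}
The \emph{exact gradient} and \emph{exact length} of an edge $e$ carrying flow $x$ are
\[
\hg_e(x)=c_e/\mu-w(x)+w(u_e-x),\qquad\hl_e(x)=w(x)+w(u_e-x).
\]
Thus $\partial\Phi/\partial f_e=\hg_e(f_e)$ and $2/U\le\hl_e(x)\le2/\delta$. Stored gradients $g$ and lengths $\ell$ are \emph{valid} for $f$ if, for every edge $e$ and every $x$ with $\ell_e|x-f_e|\le\kappa^2$,
\[
|g_e-\hg_e(x)|\le\kappa\ell_e/2\quad\text{and}\quad|\ell_e-\hl_e(x)|\le\kappa\ell_e/2 .
\]
\end{definition}

Algorithm~\ref{alg:ipm} calls a routine \textsc{Query}, which either returns an improving closed walk or correctly reports that $\rho(G)\le1/2$. Both outcomes refer to the stored $g$ and $\ell$.

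\begin{algorithm}[ht]
\caption{Incremental IPM with a truncated barrier}
\label{alg:ipm}
\begin{algorithmic}[1]
\State $f\gets0$ and $\mu\gets U^3$.
\While{$\mu>U^{-2}$}
  \If{$c^\top f-F\le4m\mu$}
    \State $\mu\gets\mu/2$.
  \ElsIf{\textsc{Query} returns an improving closed walk $Z$}
    \State \emph{Push:} $f\gets f+\eta\chi_Z$, where $\eta$ is the power of two with $\kappa^2/2<\eta\ell(Z)\le\kappa^2$.
  \Else
    \State Answer no. Wait for the next edge $e$ and set $f_e\gets0$.
  \EndIf
\EndWhile
\State Output $f$, rounded as in Lemma~\ref{lem:round}, and answer yes from now on.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[IPM guarantees]
\label{thm:ipm}
Let $1/\poly(m)\le\kappa\le1/2$, and suppose that $g$ and $\ell$ are valid at every call to \textsc{Query}. Then Algorithm~\ref{alg:ipm} answers correctly and makes $O(m\kappa^{-3}\log m)$ pushes. If it leaves the loop, it outputs a feasible integral circulation of cost at most $F$.
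\end{theorem}

The proof has one lemma for pushes, one for the answer no, and one for the answer yes.

\begin{lemma}[Progress]
\label{lem:progress}
A push lowers $\Phi$ by at least $\kappa^3/4$.
\end{lemma}

\begin{proof}
For $0\le\tau\le\eta$, the point $f+\tau\chi_Z$ differs from $f$ by at most $\kappa^2/\ell_e$ on each edge $e$. By validity, the derivative of $\Phi(f+\tau\chi_Z)$ in $\tau$ is at most $g(Z)+\kappa\ell(Z)/2\le-\kappa\ell(Z)/2$. Integrate and use $\eta\ell(Z)>\kappa^2/2$.
\end{proof}

\begin{lemma}[Lower bound]
\label{lem:no}
If $g$ and $\ell$ are valid for $f$ and $\rho(G)\le1/2$, then every feasible circulation $f^*$ has $c^\top f^*\ge c^\top f-4m\mu$.
\end{lemma}

\begin{proof}
Let $\Delta=f^*-f$. By \eqref{eq:rho}, validity, and $\kappa\le1/2$,
\[
\sum_e\hg_e(f_e)\Delta_e\ge-\frac{1+\kappa}2\sum_e\ell_e|\Delta_e|\ge-\sum_e\hl_e(f_e)|\Delta_e| .
\]
Let $x$ range over the at most $2m$ slacks $f_e$ and $u_e-f_e$, and let $x^*\ge0$ be the corresponding slack of $f^*$. The inequality rearranges to
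\[
c^\top\Delta/\mu\ge\sum_xw(x)\big(x^*-x-|x^*-x|\big).
\]
A term vanishes if $x^*\ge x$. Otherwise it equals $-2w(x)(x-x^*)\ge-2w(x)x\ge-2$.
\end{proof}

Let $\viol(f)$ be the sum over all edges of the distance from $f_e$ to $[0,u_e]$. If $f_e\in[0,u_e]$, then both $\psi$ terms of $e$ are nonnegative. If the distance is $y>0$, then one term is at least $y/\delta$ and the other is at least $\psi(U+y)\ge-y$. Therefore
\begin{equation}
\label{eq:viol}
\Phi(f)\ge\frac{c^\top f-F}\mu+\frac{\viol(f)}{2\delta}.
\end{equation}

\begin{lemma}[Rounding]
\label{lem:round}
Suppose $\mu=U^{-2}$, $\Phi(f)<U^2$, and all entries of $f$ are multiples of $2^{-j}$ for some $j=O(\log m)$. Then in time $\Ot(m)$ we can find a feasible integral circulation of cost at most $F$.
\end{lemma}

\begin{proof}
Let $\val(f)=c^\top f+\frac12U^4\viol(f)$. By \eqref{eq:viol}, $\val(f)<F+1\le0$. If $j\ge1$, the edges carrying odd multiples of $2^{-j}$ form a subgraph with even degrees, by flow conservation. Split it into edge-disjoint cycles. Sending up to $2^{-j}$ units either way around such a cycle moves no entry past an integer, so it changes $\val$ linearly. Send $2^{-j}$ units around each cycle in a direction that does not increase $\val$. This lowers $j$ by one.

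Repeating gives an integral circulation $f$ with $\val(f)<F+1\le0$. We have $c^\top f\ge-U^3-U\viol(f)$, so $\viol(f)\ge1$ would make $\val(f)$ positive. Hence $\viol(f)=0$, and the integer $c^\top f$ is at most $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ipm}]
Initially $\Phi=-F/U^3\le1$. An insertion adds $\psi(0)+\psi(u_e)\le2+14\ln U$ to $\Phi$. Each of the $5\log U$ halvings of $\mu$ adds $(c^\top f-F)/\mu\le4m$. The initial value and all increases thus total at most $40m\log U<U^2$.

Before each push we have $c^\top f>F$, so $\Phi>0$ by \eqref{eq:viol}. Lemma~\ref{lem:progress} now bounds the number of pushes. The algorithm answers no only when $c^\top f-4m\mu>F$ and $\rho(G)\le1/2$, which is correct by Lemma~\ref{lem:no}. Every $\eta$ is a power of two of size at least $1/\poly(m)$, as the walks $Z$ that we use have length at most $\poly(m)$. So Lemma~\ref{lem:round} applies when the loop ends.
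\end{proof}

\section{A data structure for improving walks}
\label{sec:ds}

In this section we implement \textsc{Query} and prove Theorem~\ref{thm:main}. Long walks are represented through a sequence of graphs, each embedded in the one before.

\begin{definition}[Embedding]
Let $G$ and $H$ have the same vertices. We say that $H$ is \emph{$\lambda$-embedded} in $G$ if each edge of $H$ stands for an explicitly stored, nonempty walk in $G$ with the same endpoints, length, and gradient, and each edge of $G$ occurs at most $\lambda$ times in these walks altogether.
\end{definition}

\begin{theorem}[Dynamic improving walks]
\label{thm:ds}
There are $2\le\lambda=\Ot(1)$ and $d=O(\sqrt{\log m})$ such that the following holds with $\kappa=\lambda^{-d}/20$. Let $G$ be an initially empty graph on $n$ vertices that undergoes edge insertions and deletions and never has more than $m$ edges. A deterministic data structure maintains graphs $G=G_0,G_1,\dots,G_d$, where $G_{i+1}$ is $\lambda$-embedded in $G_i$ by walks of $\Oh(\sqrt n)$ edges. A \textsc{Query} either returns an improving closed walk of $\Oh(\sqrt n)$ edges in some $G_i$, or correctly reports that $\rho(G)\le1/2$. Each operation takes amortized time $\Oh(\sqrt n)$.
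\end{theorem}

An improving closed walk in $G_i$ expands to one in $G$, because embeddings preserve lengths and gradients. The theorem follows by iterating the next lemma, which we prove in Sections~\ref{sec:def}--\ref{sec:query}.

\begin{lemma}[One level]
\label{lem:level}
There is $2\le\lambda=\Ot(1)$ such that the following holds for all $\kappa\in(0,1)$ and integers $k\ge2$, with $S=k^3\lceil\sqrt n\rceil$. Let $G$ have $n$ vertices and initially $m'\le m$ edges. After $\Ot(m')$ preprocessing time, we can deterministically maintain a graph $H$ and a list of closed walks under any sequence of edge updates to $G$, such that:
\begin{enumerate}
\item\label{it:embed} $H$ is $\lambda$-embedded in the current $G$, and each listed walk is an improving closed walk of the current $G$. The listed walks and the walks of the embedding have at most $\lambda S$ edges each.
\item\label{it:size} Initially $H$ has at most $\lambda m'/k$ edges.
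\item\label{it:update} An insertion takes time $\lambda$ and causes no deletions and at most $\lambda$ insertions in $H$. A deletion takes time $\lambda S$ and causes at most $\lambda$ deletions and $\lambda S$ insertions in $H$.
\item\label{it:ratio} Whenever the list is empty, $\rho(G)\le\lambda(\kappa+\rho(H))$.
\end{enumerate}
\end{lemma}

\subsection{Definitions for one level}
\label{sec:def}

Let $\sigma=k\lceil\sqrt n\rceil$. The objects in the next four paragraphs are computed from the initial graph and never change.

\paragraph{Splitting.} Partition the edges into $\lceil m'/(nk)\rceil$ \emph{blocks} of at most $nk$ edges. If a vertex has degree $\Delta$ within a block, give it $\lceil\Delta/k\rceil$ \emph{copies} for that block, and distribute these $\Delta$ edge ends among them, at most $k$ to each. The resulting graph $G'$ has the same edges as the initial $G$. Its degrees are at most $k$, and its blocks are vertex-disjoint. A vertex of $G$ is \emph{split} if it has more than one copy. Walks in $G'$ are also viewed as walks in the initial $G$.

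\paragraph{Trees and pieces.} Apply Lemma~\ref{lem:cover} to $G'$. A tree is \emph{small} if it has at most $\sigma$ vertices, and \emph{large} otherwise. Let $A$ be the set of roots of large trees. Compute a shortest-path forest from $A$, spanning the components of $G'$ that meet $A$.

The \emph{weight} of a vertex is the sum of the numbers of vertices of the small trees rooted at it. Going from the leaves of the forest upward, cut a vertex from its parent if the subtree still hanging from it, itself included, weighs at least $\sigma$. The resulting rooted subtrees are the \emph{pieces}.

\paragraph{Hubs and spokes.} A \emph{hub} is a small tree or a piece. For each small tree $T$ and each vertex $v\in T$, the path in $T$ from $v$ to the root is a \emph{spoke} from $v$ to the hub $T$. If the root of $T$ lies in a piece $h$, then continuing this path inside $h$ up to the root of $h$ gives a second spoke, from $v$ to the hub $h$. Spokes may have no edges. The \emph{territory} of a hub is the set of vertices that have a spoke to it.

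Each vertex of a piece is the root of a one-vertex tree, so a piece lies in its own territory. Hence \emph{every spoke stays inside the territory of its hub}. Apply Lemma~\ref{lem:segments} to every hub. This writes each spoke as a concatenation of $\Ot(1)$ segments, which we call \emph{its} segments.

\paragraph{Links.} A \emph{link} from a hub $h$ to a hub $h'$, possibly equal to $h$, is a walk in $G'$ of the following form: a reversed spoke to $h$, then at most one edge, then a spoke to $h'$. For each ordered pair of hubs that has a link, fix a shortest one as the \emph{reference link}. Compare every link $L$ with the reference link $L^*$ of its pair. If
\[
|g(L)-g(L^*)|>\kappa\big(\ell(L)+\ell(L^*)\big),
\]
then $L$ followed by the reverse of $L^*$ is a closed walk that is improving in one of its two directions. These improving walks form the initial list.

\paragraph{The graph $H$.} Over time some vertices of $G$ become \emph{terminals} and some edges are \emph{promoted}. Neither is ever undone, and promoting an edge makes its endpoints terminals. At all times the edges of $H$ are
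\begin{itemize}
\item the promoted edges that are still in $G$, and
\item one edge for each segment that belongs to a spoke from a copy of a terminal and contains no deleted edge.
\end{itemize}
Initially all split vertices are terminals. In addition, for each reference link \emph{between two pieces}, we make the starting vertices of its two spokes terminals, and promote the edge between the spokes if there is one.

\paragraph{Updates.} An inserted edge is always treated as new, and is promoted at once. When an edge of $G'$ is deleted, every hub whose territory contains one of its endpoints \emph{dies}. When a hub dies, we promote all remaining edges of $G'$ that touch its territory, and remove from the list all walks that came from links to or from it. Deleting an edge that is not in $G'$ only removes it from $H$.

\subsection{Size and runtime of one level}
\label{sec:runtime}

\begin{proof}[Proof of items \ref{it:embed}--\ref{it:update} of Lemma~\ref{lem:level}]
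Each vertex of $G'$ lies in $\Ot(1)$ trees and at most one piece. So it has $\Ot(1)$ spokes and lies in $\Ot(1)$ territories, and each edge lies in $\Ot(1)$ segments. There are thus $\Ot(m')$ links. Their lengths and gradients come from sums along the hubs, and we store a listed walk by naming its two links. Preprocessing therefore takes time $\Ot(m')$.

A vertex weighs $\Ot(\sigma)$. The root of a piece has at most $k$ children in the piece, each with a subtree of weight less than $\sigma$. So a piece weighs $\Ot(k\sigma)$. Every territory therefore has $\Ot(k\sigma)$ vertices and touches $\Ot(k^2\sigma)=\Ot(S)$ edges, and every hub has $\Ot(S)$ links.

\emph{Item \ref{it:embed}.} Every edge of a link touches the territory of one of its two hubs. So \emph{a link between living hubs contains no deleted edge}, and the listed walks lie in the current $G$. The remaining claims follow from the bounds on segments and territories above.

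\emph{Item \ref{it:size}.} The split vertices have at most $4m'/k$ copies. Indeed, with one block, only a vertex of degree $\Delta>k$ is split, into at most $2\Delta/k$ copies. With $q\ge2$ blocks we have $q\le2m'/(nk)$, and $G'$ has at most $nq+2m'/k\le4m'/k$ vertices in all.

Consider a block with $b\le nk$ edges. Its trees have total size $\Ot(b)$. So it has $\Ot(b/\sigma)$ large trees, and its total weight is $\Ot(b)$. Every piece has its root in $A$ or weighs at least $\sigma$, so the block has $\Ot(b/\sigma)$ pieces. The number of ordered pairs of these is
\[
\Ot(b^2/\sigma^2)\le\Ot\big(b\cdot nk/(k^2n)\big)=\Ot(b/k).
\]
Links stay within blocks, so there are $\Ot(m'/k)$ reference links between pieces. Each such link, and each copy of a split vertex, contributes $\Ot(1)$ edges to $H$.

\emph{Item \ref{it:update}.} A promotion creates at most two new terminals. These are not split, so the promotion adds $\Ot(1)$ edges to $H$ in time $\Ot(1)$. An insertion is one promotion. A deletion removes from $H$ only the edge itself and the $\Ot(1)$ segments that contain it. It kills $\Ot(1)$ hubs, and each of them causes $\Ot(S)$ promotions and removals from the list.
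\end{proof}

\subsection{Querying for an improving walk}
\label{sec:query}

We now prove item~\ref{it:ratio}, so assume that the list is empty. A link $L$ between living hubs then has $|g(L)-g(L^*)|\le2\kappa\ell(L)$, since $\ell(L^*)\le\ell(L)$. Hence any two links $L,L'$ for the same ordered pair of living hubs satisfy
\begin{equation}
\label{eq:links}
|g(L)-g(L')|\le2\kappa\big(\ell(L)+\ell(L')\big).
\end{equation}

Call a walk $W$ in $G'$ \emph{free} if it has between $1$ and $m$ edges, none of them deleted or promoted. Every hub whose territory meets a free walk is alive, because every edge touching the territory of a dead hub is deleted or promoted.

\begin{definition}[Parts]
The \emph{parts} of a free walk $W$ are defined by bisection. The walk $W$ is a part. A part $P$ with at least one edge is written $P=P_1\,e\,P_2$ with $e$ a middle edge, and $P_1,P_2$ are parts, called its children. A part $P$ is \emph{local} if the tree $T_Q$ of Lemma~\ref{lem:cover} is small for $Q=P$ and for every descendant $Q$ of $P$.
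\end{definition}

A part with no edges is local, as its tree has height $0$. Each edge traversal of $W$ lies in at most $J=1+\log m$ parts. So for every part $P$, the lengths of $P$ and all its descendants sum to at most $J\ell(P)$.

For a tree $T$ and $v\in T$, let $\pi_T(v)$ be the gradient of the path in $T$ from the root to $v$. For a walk $P$ from $x\in T$ to $y\in T$, let
\[
z_T(P)=\pi_T(x)+g(P)-\pi_T(y).
\]
This is the gradient lost by replacing $P$ with the walk in $T$ from $x$ through the root to $y$.

\begin{lemma}[Local parts]
\label{lem:local}
Every local part $P$ of a free walk has $|z_{T_P}(P)|\le22\gamma J\kappa\,\ell(P)$.
\end{lemma}

\begin{proof}
The left side is $0$ if $P$ has no edges. Otherwise write $P=P_1\,e\,P_2$, $T=T_P$, and $T_i=T_{P_i}$. These three trees are living hubs of height at most $\gamma\ell(P)$, and
\[
z_T(P)=z_T(P_1)+z_T(e)+z_T(P_2).
\]
The term $z_T(e)$ is the gradient of a link from $T$ to $T$ of length at most $3\gamma\ell(P)$. The empty walk at the root is another such link, so \eqref{eq:links} gives $|z_T(e)|\le6\gamma\kappa\ell(P)$. If $P_i$ runs from $x$ to $y$, then
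\[
z_T(P_i)-z_{T_i}(P_i)=\big(\pi_T(x)-\pi_{T_i}(x)\big)-\big(\pi_T(y)-\pi_{T_i}(y)\big).
\]
The two brackets are the gradients of the links from $T$ to $T_i$ through $x$ and through $y$. Both links have length at most $2\gamma\ell(P)$, so by \eqref{eq:links} the difference is at most $8\gamma\kappa\ell(P)$ in absolute value. Altogether
\[
|z_T(P)|\le|z_{T_1}(P_1)|+|z_{T_2}(P_2)|+22\gamma\kappa\ell(P).
\]
Summing this over $P$ and its descendants proves the lemma.
\end{proof}

\begin{lemma}[Rerouting into $H$]
\label{lem:reroute}
Let $W$ be a free walk that either (a) starts and ends at copies of terminals, or (b) is closed. Then $H$ has a possibly empty walk $W'$, joining the same terminals in case (a) and closed in case (b), with
\[
\ell(W')\le17\gamma J\,\ell(W)\qquad\text{and}\qquad|g(W)-g(W')|\le90\gamma J\kappa\,\ell(W).
\]
\end{lemma}

\begin{proof}
Two kinds of walks are available in $H$, with their lengths and gradients: spokes from copies of terminals to living hubs, and reference links between living pieces. This holds by the definition of $H$, since such walks contain no deleted edge.

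Suppose first that $W$ is local. In case (a), let $W'$ go through the root of $T_W$ along the spokes from the two ends of $W$. In case (b), let $W'$ be empty. In both cases $\ell(W')\le2\gamma\ell(W)$ and $g(W)-g(W')=z_{T_W}(W)$, so Lemma~\ref{lem:local} finishes the proof.

Otherwise write $W=P_1\,e_1\,P_2\cdots e_{r-1}\,P_r$, where the $P_i$ are the maximal local parts. Let $T_i=T_{P_i}$, and let $Q_i$ be the parent of $P_i$. As $Q_i$ is not local, some part $R$ contained in $Q_i$ has a large tree $T_R$, whose root is in $A$. We can walk from the root of $T_i$ to $P_i$, then along $Q_i$ to $R$, and then to the root of $T_R$. So the root of $T_i$ is within distance $3\gamma\ell(Q_i)$ of $A$ in $G'$. It therefore lies in a piece $h_i$, and its path to the root of $h_i$ is a prefix of a shortest path to $A$. Thus both ends of $P_i$ have spokes through $T_i$ to $h_i$, each of length at most $4\gamma\ell(Q_i)$. In particular $h_i$ is alive.

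Replace each $P_i$ by the spoke from its start followed by the reversed spoke from its end, and call the result $W''$. The path inside $h_i$ is traversed once in each direction, so this replacement lowers the gradient by exactly $z_{T_i}(P_i)$. Each part is the parent of at most two of the $P_i$, so $\sum_i\ell(Q_i)\le2J\ell(W)$. With Lemma~\ref{lem:local} we get
\[
|g(W)-g(W'')|\le22\gamma J\kappa\,\ell(W),\qquad
\ell(W'')\le\ell(W)+8\gamma\sum_i\ell(Q_i)\le17\gamma J\,\ell(W).
\]

Now $W''$ consists of a spoke to $h_1$, then a link from $h_i$ to $h_{i+1}$ through $e_i$ for each $i<r$, and then a reversed spoke to $h_r$. In case (a), the first and last spokes start at copies of terminals. In case (b), they join to form one more link, from $h_r$ to $h_1$. Replace every link by its reference link to obtain a walk $W'$ in $H$. This does not increase the length, and by \eqref{eq:links} it changes the gradient by at most $4\kappa\ell(W'')\le68\gamma J\kappa\,\ell(W)$.
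\end{proof}

\begin{proof}[Proof of item \ref{it:ratio} of Lemma~\ref{lem:level}]
Let $Z$ be a cycle of the current $G$. Recall that split vertices and endpoints of promoted edges are terminals. So if $Z$ has no terminal, it is a closed free walk in $G'$. Otherwise, cutting $Z$ at its terminals leaves promoted edges, which are in $H$, and free walks between copies of terminals. Apply Lemma~\ref{lem:reroute} to each free walk. This gives a closed walk $Z'$ in $H$ with $\ell(Z')\le17\gamma J\ell(Z)$ and
\[
|g(Z)|\le90\gamma J\kappa\,\ell(Z)+|g(Z')|\le90\gamma J\big(\kappa+\rho(H)\big)\ell(Z).\qedhere
\]
\end{proof}

It remains to stack the levels.

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
Set $k=2^{\lceil\sqrt{\log m}\rceil}$ and $m_i=m(2\lambda/k)^i$, and let $d$ be least with $m_d<1$. Then $d=O(\sqrt{\log m})$ and $\lambda^d=\exp(O(\sqrt{\log m}\log\log m))\le m$. For $0\le i<d$, instance $i$ of Lemma~\ref{lem:level} takes $G_i$ as input and maintains $H=G_{i+1}$. From one level to the next the least length does not decrease, and the total length grows by a factor of at most $\lambda$. So all levels have lengths in one fixed polynomial range, and one value of $\lambda$ serves them all.

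An update to $G$ is passed through all instances. Afterwards, if some $G_{i+1}$ has more than $m_{i+1}$ edges, we take the least such $i$ and \emph{rebuild}: instances $i,\dots,d-1$ are initialized anew, in this order. Since $G_i$ has at most $m_i$ edges, item~\ref{it:size} leaves each $G_j$ with $j>i$ with at most $m_j/2$ edges. In particular, $G_d$ is empty between operations.

\paragraph{Query.} If some list is nonempty, return a walk from it. Otherwise item~\ref{it:ratio} and $\rho(G_d)=0$ give $\rho(G)\le\kappa(\lambda+\dots+\lambda^d)\le2\lambda^d\kappa\le1/2$.

\paragraph{Runtime.} Suppose that passing one update through the instances causes $D_i$ deletions and $I_i$ insertions in $G_i$. By item~\ref{it:update}, $D_{i+1}\le\lambda D_i$ and $I_{i+1}\le\lambda I_i+\lambda SD_i$. By induction,
\begin{equation}
\label{eq:recourse}
D_i\le\lambda^i\qquad\text{and}\qquad I_i\le\lambda^i(1+iS).
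\end{equation}
The time spent is $\sum_i(\lambda I_i+\lambda SD_i)=\Oh(\sqrt n)$. A rebuild from instance $i$ takes time $\Ot(m_i)$ and passes no updates to any instance. At least $m_{i+1}/2$ edges were inserted into $G_{i+1}$ since it was last built, and we charge $\Ot(k)$ to each of these insertions. By \eqref{eq:recourse} this adds $\Oh(\sqrt n)$ per update.
\end{proof}

\subsection{Maintaining the flow, gradients, and lengths}
\label{sec:flow}

Finally, we must push flow around walks that we cannot afford to expand, and keep the stored gradients and lengths valid. One counter per edge suffices, thanks to the following bound.

\begin{lemma}[Stability]
\label{lem:stable}
If $\hl_e(y)|x-y|\le\beta\le1/2$, then $|\hg_e(x)-\hg_e(y)|$ and $|\hl_e(x)-\hl_e(y)|$ are at most $2\beta\hl_e(y)$.
\end{lemma}

\begin{proof}
The function $1/w$ is $1$-Lipschitz, so $|w(x)-w(y)|\le|x-y|w(x)w(y)\le\beta w(x)$. Hence $w(x)\le2w(y)$ and $|w(x)-w(y)|\le2\beta w(y)$. The same holds for $u_e-x$ and $u_e-y$. Add the two bounds.
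\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:ipm} with the data structure and the value $\kappa$ of Theorem~\ref{thm:ds}.

\paragraph{Representing the flow.} Each input edge $e$ has a \emph{recorded} flow $\bar f_e$, and each edge $a$ of each $G_i$ has a \emph{pending} flow $p_a$. Both start at zero. If $W_a$ denotes the expansion of $a$ into a walk of $G_0$, then
\[
f=\bar f+\sum_{i=0}^d\ \sum_{a\in E(G_i)}p_a\chi_{W_a}.
\]
To push along a walk of $G_i$, add $\pm\eta$ to the pending flow of each edge it traverses. Every edge $a$ also stores $c^\top\chi_{W_a}$, computed in the same way as its gradient. So a push updates $c^\top f$ exactly, and takes time $\Oh(\sqrt n)$.

To \emph{settle} an edge $a$ of $G_i$ with $i\ge1$, add $\pm p_a$ to the pending flows along its walk in $G_{i-1}$ and set $p_a=0$. To settle an edge $e$ of $G_0$, add $p_e$ to $\bar f_e$ and set $p_e=0$. Neither changes $f$. Whenever a deletion or a rebuild is about to remove edges from the graphs $G_i$, we first settle these edges, in decreasing order of $i$.

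\paragraph{Updating gradients and lengths.} An input edge $e$ enters the data structure with $g_e$ and $\ell_e$ equal to $\hg_e(\bar f_e)$ and $\hl_e(\bar f_e)$, rounded to multiples of $U^{-3}$. The rounding error is at most $\kappa\ell_e/10$, since $\ell_e\ge1/U$ and $\kappa\ge1/(20U)$. To \emph{refresh} $e$, we settle it, delete it, and insert it again. We refresh all input edges whenever $\mu$ is halved. Before each \textsc{Query}, as long as some edge $a$ is \emph{overdue}, meaning $\ell_a|p_a|>\kappa^2$, we refresh it if it is in $G_0$ and settle it otherwise. Overdue edges are detected when their counters change. Note that $\bar f_e$ changes only during a refresh of $e$, before $e$ is reinserted.

\paragraph{Validity.} An input edge $e$ occurs at most $\lambda^i$ times in the walks $W_a$ with $a\in E(G_i)$, and each $a$ whose walk contains $e$ has $\ell_a\ge\ell_e$. At a \textsc{Query} no edge is overdue, so
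\[
\ell_e|f_e-\bar f_e|\le\kappa^2(1+\lambda+\dots+\lambda^d)\le2\lambda^d\kappa^2=\kappa/10 .
\]
Every $x$ with $\ell_e|x-f_e|\le\kappa^2$ thus has $\ell_e|x-\bar f_e|\le0.15\kappa$. Since $\hl_e(\bar f_e)\le1.01\ell_e$, Lemma~\ref{lem:stable} applies with $y=\bar f_e$ and $\beta=0.16\kappa$. It shows that the exact values at $x$ and at $\bar f_e$ differ by at most $0.33\kappa\ell_e$. With the rounding error this is below $\kappa\ell_e/2$, as Definition~\ref{def:valid} requires. So Theorem~\ref{thm:ipm} applies: the answers are correct, and there are $O(m\kappa^{-3}\log m)=\Oh(m)$ pushes.

\paragraph{Complexity.} Consider the quantity
\[
\Psi=\sum_{i=0}^d(i+1)\sum_{a\in E(G_i)}\ell_a|p_a| ,
\]
which starts at $0$. A push raises $\Psi$ by at most $(d+1)\kappa^2$. Settling an edge $a$ lowers $\Psi$ by at least $\ell_a|p_a|$, because for $i\ge1$ the length of $a$ equals that of its walk in $G_{i-1}$. Edges enter and leave the graphs $G_i$ with no pending flow. So we handle at most $d+1$ overdue edges per push on average. Counting also the $m$ arrivals and the $O(m\log m)$ refreshes due to halvings, the data structure receives $\Oh(m)$ updates and queries.

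Settling one edge takes time $\Oh(\sqrt n)$, and by \eqref{eq:recourse} a deletion forces $\Oh(1)$ edges to be settled. Settling all edges of $G_{i+1},\dots,G_d$ before a rebuild takes time $O(\sum_{j=i}^{d-1}\lambda|E(G_j)|)=O(\lambda^dm_i)$, which is within a factor $\Oh(1)$ of the time already charged for that rebuild. When the loop ends, we settle all edges in the same way to read off $f$, and apply Lemma~\ref{lem:round}.

All stored lengths, gradients, and flows are dyadic numbers with $O(\log m)$ bits. The total time is thus $\Oh(m\sqrt n)$. Every suppressed factor is at most $(k\lambda^d)^{O(1)}=\exp(O(\sqrt{\log m}\log\log m))$, which gives the stated bound.
\end{proof}

\end{document}
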